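\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{J\'onsson groups can be left-ordered but not bi-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\ZFC}{\textbf{ZFC}}

\begin{document}

\begin{abstract} Assuming Jensen's principle $\diamondsuit$, we construct an uncountable locally indicable (hence left-orderable) group whose proper subgroups are all countable. In fact a single word of length $10$ takes every value on every uncountable subset, and the group is simple, strongly bounded and non-topologizable. Larger examples are obtained by forcing. In ZFC we show that no bi-orderable group is J\'onsson, and that simple, strongly bounded, bi-orderable groups exist in every infinite cardinality in which a strongly bounded group exists. The last result answers a question of Corson.
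\end{abstract}

\maketitle

\section{Introduction}

This paper asks which of the strong finiteness properties of uncountable groups are compatible with an invariant order. We work in $\ZFC$. A total order on a group is a \emph{left-order} if left multiplication preserves it, and a \emph{bi-order} if multiplication on either side does. A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Bi-orderable groups are locally indicable, and locally indicable groups are left-orderable; they are exactly the groups with a Conradian left-order (see \cite{N}).

A group is \emph{strongly bounded} if all of its isometric actions on metric spaces have bounded orbits. Droste and Holland gave infinite left-orderable examples \cite{DH}. Corson constructed simple locally indicable examples, in every infinite cardinality $\kappa$ with $\kappa^{\aleph_0} = \kappa$, and asked for an infinite bi-orderable one \cite[Section 5]{C}.

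An uncountable group is \emph{J\'onsson} if each proper subgroup has smaller cardinality. Shelah solved a problem of Kurosh by constructing a J\'onsson group of cardinality $\aleph_1$ \cite{Sh}. From the continuum hypothesis he also obtained an uncountable group which is generated in a bounded number of steps by each uncountable subset. Such a group is both J\'onsson and strongly bounded. Groups with both properties were later found in $\ZFC$ by Corson, Olshanskii and Varghese \cite{COV}, and Po\'or and Rinot obtained Shelah's uniform bound in $\ZFC$, with $10120$ steps \cite{PR}. These constructions use small cancellation theory, which can avoid torsion but does not in general preserve orderability. To our knowledge no left-orderable J\'onsson group has been constructed under any set theoretic hypothesis.

Our main result provides one. Throughout the paper $w$ denotes the following word of length $10$:
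$$w(x, y, z) = z\, xy^{-1}\, z^{-2}\, xy^{-1}\, z\, y^{-1}x.$$

\begin{bigtheorem}\label{diamond} Assume $\diamondsuit$. Every countable locally indicable group $K$ embeds in a locally indicable group $G$ of cardinality $\aleph_1$ for which the following hold:
\begin{enumerate}
\item if $X \subseteq G$ and $|X| = |G|$ then every element of $G$ equals $w(x, y, z)$ for some distinct $x, y, z \in X$;
\item $G$ is J\'onsson;
\item $G$ is strongly bounded;
\item $G$ is simple;
\item the only Hausdorff group topology on $G$ is the discrete one.
\end{enumerate}
\end{bigtheorem}

Such groups are also consistent with the failure of the continuum hypothesis, and they can be arbitrarily large.

\begin{bigtheorem}\label{forcing} Let $\lambda$ be an infinite cardinal with $\lambda^{<\lambda} = \lambda$ and let $K$ be locally indicable with $|K| \leq \lambda$. There is a ${<}\lambda$-closed, $\lambda^+$-c.c.\ forcing of cardinality $\lambda^+$ which adds a locally indicable group $G \geq K$ of cardinality $\lambda^+$ satisfying (1)--(5).
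\end{bigtheorem}

No small cancellation theory is used. The essential point is Proposition \ref{relation}. Take three copies of a locally indicable group, amalgamated over a suitable subgroup $C$, and let $h_1, h_2, h_3$ be the copies of an element outside $C$. After imposing a relation $w(h_1, h_2, h_3) = g$ with $g \in C$, the group again splits as an amalgam, over a larger subgroup, and local indicability can be read from the new splitting.

For bi-orders the two finiteness properties behave differently, and no extra axioms are needed to see this.

\begin{bigtheorem}\label{nobiorder} No bi-orderable group is J\'onsson.
\end{bigtheorem}

\begin{bigtheorem}\label{bounded} Let $\kappa$ be an infinite cardinal such that some strongly bounded group has cardinality $\kappa$. Then every bi-ordered group of cardinality at most $\kappa$ embeds, preserving order, in a simple, strongly bounded, bi-ordered group of cardinality $\kappa$.
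\end{bigtheorem}

Theorem \ref{bounded} answers Corson's question in every cardinality where a positive answer is possible. By a theorem of Corson and Shelah \cite{CS}, its hypothesis holds for each $\kappa$ of uncountable cofinality, except possibly when $\kappa = \mu^+$ with $\mu$ a limit of weakly inaccessible cardinals and $\operatorname{cf}(\mu) = \omega$. In particular it holds for $\kappa = \aleph_1$.

Section \ref{prelim} treats a relative form of local indicability. Theorems \ref{diamond} and \ref{forcing} are proved in Section \ref{TheoremAB}, and Theorems \ref{nobiorder} and \ref{bounded} in Section \ref{TheoremCD}, which can be read independently. Section \ref{remarks} records what remains open.

\section{Coindicable Subgroup Preliminaries}\label{prelim}

We use the theory of groups acting on trees as presented in \cite{Se}. The first condition below is a form of the relative Burns--Hale criterion of Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}, and Lemma \ref{amalgam} is an analogue of results on left relatively convex subgroups in \cite{ADS, BG}.

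\begin{definitions} A subgroup $C \leq G$ is \emph{coindicable} in $G$ if for every finite $Y \subseteq G$ with $Y \not\subseteq C$ there is a nonzero homomorphism $\langle C, Y\rangle \rightarrow \Z$ which vanishes on $C$. It is \emph{malnormal} if $C \cap yCy^{-1} = \{1\}$ for all $y \in G \setminus C$. We call $C$ \emph{good} if it is both coindicable and malnormal.
\end{definitions}

Thus $G$ is locally indicable if and only if the trivial subgroup is good in $G$. Both properties pass from $G$ to any subgroup containing $C$.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item If $C$ is coindicable in $H$ and $H$ is coindicable in $G$, then $C$ is coindicable in $G$. The same holds for good subgroups.
\item The preimage of a coindicable subgroup under a homomorphism is coindicable.
\end{enumerate}
\end{lemma}

\begin{proof} For (i), let $Y \not\subseteq C$ be finite. If $Y \subseteq H$ use the first hypothesis. Otherwise restrict to $\langle C, Y\rangle$ a nonzero homomorphism $\langle H, Y\rangle \rightarrow \Z$ vanishing on $H$. Malnormality is transitive by the same division into cases. For (ii), let $\pi$ be the homomorphism and $C$ the subgroup. If $Y \not\subseteq \pi^{-1}(C)$ is finite, compose $\pi$ with a nonzero homomorphism $\langle C, \pi(Y)\rangle \rightarrow \Z$ vanishing on $C$.
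\end{proof}

In particular, a group with a locally indicable coindicable subgroup is locally indicable.

\begin{lemma}\label{amalgam} Let $G = A *_C B$ with $C$ coindicable in both $A$ and $B$. Then $A$ and $B$ are coindicable in $G$. If in addition $C$ is malnormal in $B$, then $A$ is good in $G$.
\end{lemma}

\begin{proof} Let $o$ be the vertex of the Bass--Serre tree corresponding to $A$, and let $S = \langle A, Y\rangle \neq A$ with $Y$ finite. The subtree $T_0$ spanned by the orbit $So$ is the union of the $S$-translates of the paths $[o, yo]$ with $y \in Y$. So $S\backslash T_0$ is a finite graph with at least one edge. If it is not a tree, then $S$ maps onto its fundamental group, killing all vertex stabilizers, and we have the required map to $\Z$.

Suppose that it is a tree. Lift it to a subtree of $T_0$ containing $o$, and choose a leaf $z \neq o$ of this lift, with incident edge $e$. Writing subscripts for stabilizers, we have $S = S' *_{S_e} S_z$ with $A \leq S'$. Since $z \notin So$, at least two edges of $T_0$ meet $z$. They lie in one $S_z$-orbit, so $S_z \neq S_e$. There is a finite $Z \subseteq S_z$ with $Y \subseteq \langle S', Z\rangle$, and the normal form theorem gives $S_z = \langle S_e, Z\rangle$. Hence $Z \not\subseteq G_e$. As $G_e$ is coindicable in $G_z$, some nonzero homomorphism $\langle G_e, Z\rangle \rightarrow \Z$ vanishes on $G_e$. Restrict it to $S_z$ and extend by zero on $S'$. This shows that $A$ is coindicable, and the argument for $B$ is symmetric.

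For the last claim, an element of $A \cap yAy^{-1}$ with $y \notin A$ fixes the path $[o, yo]$. It therefore fixes two distinct edges at a vertex of type $B$, and is trivial if $C$ is malnormal in $B$.
\end{proof}

Taking $C = \{1\}$, we see that each factor is good in a free product of two locally indicable groups.

\section{Theorems \ref{diamond} and \ref{forcing}}\label{TheoremAB}

\subsection{Imposing the relation} In this subsection $A$ is a locally indicable group, $C$ is a good subgroup of $A$, and $h \in A \setminus C$. Coindicability gives a homomorphism
$$\delta: \langle C, h\rangle \rightarrow \Z \quad \text{with} \quad \delta(C) = 0, \ \delta(h) = 1.$$
Thus the double cosets $C$, $ChC$ and $Ch^{-1}C$ are distinct. Let $A_1, A_2, A_3$ be copies of $A$ which share the subgroup $C$. For $a \in A$ and $H \leq A$ we write $a_i$ and $H_i$ for the copies in $A_i$.

\begin{lemma}\label{double} In $B = A_1 *_C A_2$ let $u = h_1h_2^{-1}$ and $v = h_1^{-1}h_2$. Then $\langle C, u, v\rangle$ is the free product of $C$ and the free group on $u, v$, and it is coindicable in $B$.
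\end{lemma}

\begin{proof} Let $\pi: B \rightarrow A$ send $a_1$ and $a_2$ to $a$. Its kernel acts freely on the Bass--Serre tree. The quotient graph has two vertices and one edge for each coset $aC$, so $\ker(\pi)$ has a free basis consisting of the elements $a_1a_2^{-1}$, one for each coset $aC \neq C$. Conjugation by $c \in C$ sends the basis element for $aC$ to the one for $caC$. By malnormality $C$ permutes this basis freely. Therefore $\pi^{-1}(C) = \ker(\pi) \rtimes C$ is the free product of $C$ and the free group on any set of orbit representatives.

We may include $u$ and $v$ among the representatives, since $ChC \neq Ch^{-1}C$. Then $\langle C, u, v\rangle$ is a free factor of $\pi^{-1}(C)$, and $\pi^{-1}(C)$ is coindicable in $B$. Apply Lemmas \ref{basic} and \ref{amalgam}.
\end{proof}

\begin{lemma}\label{free} In $U = A * \langle t\rangle$, with $\langle t\rangle$ infinite cyclic, let $s = hth^{-2}th$ and $E = \langle C, t, s\rangle$. Then $E$ is the free product of $C$ and the free group on $t, s$. Moreover $E \cap A = C$ and $E$ is good in $U$.
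\end{lemma}

\begin{proof} Let $\rho: U \rightarrow A$ be the retraction killing $t$. Since $\rho(E) = C$ we have $E \cap A = C$. The kernel of $\rho$ is free on the elements $t_a = ata^{-1}$ with $a \in A$, and $C$ permutes them freely. So $\rho^{-1}(C)$ is the free product of $C$ and the free group on a set of orbit representatives, which may be taken to include $t_1$, $t_h$ and $t_{h^{-1}}$. Now $t = t_1$ and $s = t_ht_{h^{-1}}$ form part of a basis of this free group. Thus $E$ has the stated form and is a free factor of $\rho^{-1}(C)$. It is coindicable in $U$ as in Lemma \ref{double}.

It remains to prove malnormality. Let $T$ be the Bass--Serre tree of $U$ regarded as an HNN extension of $A$ over the trivial group. Its vertices are the cosets of $A$ and its edges are the elements $e \in U$, with $e$ directed from $eA$ to $etA$. Put $o = A$.

Regard $E$ as the fundamental group of a graph of groups with one vertex group $C$ and two loops $t, s$, and subdivide the $s$-loop. Map its Bass--Serre tree $E$-equivariantly to $T$, sending the base vertex to $o$, the $t$-edge to the edge $1$, and the $s$-edge to the path from $o$ to $so$ with edges $h$ and $hth^{-2}$. The edges at the base vertex are sent to
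\begin{equation}\label{star}
c, \ ch \quad \text{(leaving $o$)}, \qquad ct^{-1}, \ ch^{-1}t^{-1} \quad \text{(entering $o$)}, \qquad c \in C.
\end{equation}
These are all distinct. The map is therefore locally injective, hence an embedding. Call its image $T'$. Each vertex of $T'$ either lies in $Eo$ or is a subdivision point, and subdivision points have trivial stabilizer in $E$.

Call a pair of edges of $T$ \emph{special} if it has the form $(e, eth^{-2})$. The first edge of such a pair enters the vertex which the second leaves, and $U$ preserves the set of special pairs. The two edges of $T'$ at a subdivision point form a special pair with $e \in Eh$. There are no other special pairs in $T'$. Indeed, if $e$ enters $o$ and $e'$ leaves $o$ in $T'$, then (\ref{star}) gives $(et)^{-1}e' \in \{1, h\}C\{1, h\}$. On this set $\delta \geq 0$, whereas $\delta(h^{-2}) = -2$.

Consequently every line $L \subseteq T'$ has the following property.
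\begin{itemize}
\item[$(*)$] If $(e, eth^{-2})$ is a special pair in $L$ then $eh^{-1} \in E$. If $L$ contains no special pair then every edge of $L$ is an element of $E$.
\end{itemize}

Now let $1 \neq z \in E \cap yEy^{-1}$ with $y \in U$, so that $z$ preserves both $T'$ and $yT'$. If $z$ fixes no vertex, its axis $L$ lies in both subtrees. Applying $(*)$ to $L$ and to $y^{-1}L$ produces an element of $E \cap yE$, and so $y \in E$.

Otherwise $z$ fixes exactly one vertex, since edge stabilizers in $T$ are trivial. This vertex lies in $T'$ and in $yT'$ and is a subdivision point of neither. It therefore equals $k_1o = yk_2o$ for some $k_1, k_2 \in E$. Then $a = k_1^{-1}yk_2$ lies in $A$, and
$$1 \neq k_1^{-1}zk_1 \in (E \cap A) \cap a(E \cap A)a^{-1} = C \cap aCa^{-1}.$$
Hence $a \in C$, and again $y \in E$.
\end{proof}

\begin{proposition}\label{relation} Let $g \in C$ and let
$$D = (A_1 *_C A_2 *_C A_3)/\langle\langle g^{-1}w(h_1, h_2, h_3)\rangle\rangle.$$
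Then $D$ is locally indicable, each $A_i$ embeds in $D$, and $h_1, h_2, h_3$ are distinct in $D$. Furthermore, if $H$ is good in $A$ and $C \leq H$, then the subgroups
$$D_1(H) = H_1, \qquad D_2(H) = \langle A_1, H_2\rangle, \qquad D_3(H) = \langle A_1, A_2, H_3\rangle$$
are good in $D$, and $D_i(H) \cap A_i = H_i$ for $i = 1, 2, 3$.
\end{proposition}

\begin{proof} Take $B, u, v$ from Lemma \ref{double}, and take $U = A_3 * \langle t\rangle$, $s$ and $E$ from Lemma \ref{free}. Since $v \mapsto gv$ defines an automorphism of $C * \langle u\rangle * \langle v\rangle$ fixing $C$ and $u$, there is an isomorphism $E \rightarrow \langle C, u, v\rangle$ which is the identity on $C$ and satisfies
$$t \mapsto u, \qquad s \mapsto gv.$$
Form $B *_E U$ along this isomorphism. Eliminating $t$ from its presentation leaves $A_1 *_C A_2 *_C A_3$ with the single relation $h_3uh_3^{-2}uh_3 = gv$, which says that $w(h_1, h_2, h_3) = g$. Thus
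$$D = B *_E U,$$
and in particular each $A_i$ embeds in $D$.

Let $V = \langle H_3, t, s\rangle \leq U$. We claim that $V$ is good in $U$ and that $V \cap A_3 = H_3$. If $h \notin H$ this is Lemma \ref{free} with $H$ in place of $C$. If $h \in H$ then $V = H_3 * \langle t\rangle$ and $U = V *_{H_3} A_3$, and the claim follows from Lemma \ref{amalgam}.

Since $E \leq V$ and $t, s \in B$, we have
$$D_3(H) = B *_E V, \qquad D = D_3(H) *_V U.$$
The subgroup $E$ is coindicable in $B$ by Lemma \ref{double} and in $V$ by Lemma \ref{free}. So Lemma \ref{amalgam}, applied to the first splitting, shows that $V$ is coindicable in $D_3(H)$. Applied to the second, it shows that $D_3(H)$ is good in $D$. Also $D_3(H) \cap A_3 = V \cap A_3 = H_3$.

In particular $B = D_3(C)$ is good in $D$. The same argument with the splittings
$$D_2(H) = A_1 *_C H_2, \qquad B = D_2(H) *_{H_2} A_2$$
shows that $D_2(H)$ is good in $B$, hence in $D$, and meets $A_2$ in $H_2$. Then $A_1 = D_2(C)$ is good in $D$. It follows that $H_1$ is good in $D$ and that $D$ is locally indicable. Finally $A_1 \cap A_2 = C = B \cap A_3$, so the $h_i$ are distinct.
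\end{proof}

\subsection{Consequences of (1)} The proof of (5) in the next lemma follows Shelah's argument in \cite{Sh}.

\begin{lemma}\label{consequences} Let $G$ be a group with trivial center whose cardinality $\kappa$ is regular and uncountable. If $G$ satisfies (1) then it satisfies (2)--(5).
\end{lemma}

\begin{proof} Property (2) is immediate. For (3), let $G$ act isometrically on a metric space with base point $o$. One of the sets $\{g \mid d(go, o) \leq n\}$, $n \in \omega$, has cardinality $\kappa$, and then $d(go, o) \leq 10n$ for all $g \in G$.

The centralizer of a nontrivial element is a proper subgroup, so it has cardinality less than $\kappa$. Each nontrivial conjugacy class therefore has cardinality $\kappa$ and generates $G$, which gives (4).

For (5), fix a Hausdorff group topology and an element $g \neq 1$. By continuity there is a neighborhood $O$ of $1$ on which $w$ never takes the value $g$, and so $|O| < \kappa$. The set of $y$ which conjugate some nontrivial element of $O$ into $O$ is a union of fewer than $\kappa$ cosets of centralizers of nontrivial elements. By regularity some $y$ lies outside this set. Then $O \cap yOy^{-1} = \{1\}$ is a neighborhood of $1$.
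\end{proof}

\subsection{Theorem \ref{forcing}} Fix $\lambda$ and $K$ as in the theorem, and symbols $x_\alpha$ for $\alpha < \lambda^+$. The hypothesis on $\lambda$ implies that it is regular.

\begin{construction}\label{poset} A condition $p \in \Po$ consists of a set $F_p \subseteq \lambda^+$ with $|F_p| < \lambda$ and a group $G_p$, obtained from the free product of $K$ and the free group on $\{x_\alpha\}_{\alpha \in F_p}$ by imposing fewer than $\lambda$ relations. Writing
$$G_p^\gamma = \langle K, \{x_\alpha\}_{\alpha \in F_p \cap \gamma}\rangle \leq G_p,$$
we require that
\begin{enumerate}[(a)]
\item $K$ embeds in $G_p$;
\item $G_p^\gamma$ is good in $G_p$ for all $\gamma < \lambda^+$; and
\item $x_\alpha \notin G_p^\alpha$ for all $\alpha \in F_p$.
\end{enumerate}
Put $q \leq p$ if $F_p \subseteq F_q$ and the identity on $K$ and on the generators induces an embedding $G_p \rightarrow G_q$.
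\end{construction}

Each $G_p$ is locally indicable, since $G_p^0 = K$. If $\alpha$ is above $F_p$ then $G_p * \langle x_\alpha\rangle$ defines a condition extending $p$, by Lemmas \ref{basic} and \ref{amalgam}. We have $|\Po| = \lambda^+$ because $\lambda^{<\lambda} = \lambda$.

\begin{lemma}\label{closed} $\Po$ is ${<}\lambda$-closed.
\end{lemma}

\begin{proof} Given a decreasing sequence $(p_i)$ of length less than $\lambda$, let $F_q$ be the union of the $F_{p_i}$ and $G_q$ the union of the $G_{p_i}$. Then $G_q$ needs fewer than $\lambda$ relations, and $G_q^\gamma = \bigcup_i G_{p_i}^\gamma$. A failure of (a), of (c) or of malnormality would occur in some $G_{p_i}$.

For coindicability let $Y \not\subseteq G_q^\gamma$ be finite. For large $i$, the restrictions to $Y$ of the homomorphisms $\langle G_{p_i}^\gamma, Y\rangle \rightarrow \Q$ vanishing on $G_{p_i}^\gamma$ form a nonzero subspace of $\Q^Y$. These subspaces decrease, so they have a common nonzero integer vector. This vector defines the required homomorphism on $\langle G_q^\gamma, Y\rangle$.
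\end{proof}

Say that conditions $p_1, p_2, p_3$ are \emph{aligned over $R$} if $F_{p_i} = R \cup T_i$ with $R < T_1 < T_2 < T_3$, and the increasing bijections between the $F_{p_i}$ exist and induce isomorphisms between the $G_{p_i}$ fixing $K$. Here $R < T_1$ means that each element of $R$ is less than each element of $T_1$, and we require the $T_i$ to be nonempty.

\begin{lemma}\label{aligned} Let $p_1, p_2, p_3$ be aligned over $R$, let $C = \langle K, \{x_\alpha\}_{\alpha \in R}\rangle$, and let $g \in C$. Suppose that the elements $h_i \in G_{p_i} \setminus C$ correspond under the isomorphisms. Then there is $q \leq p_1, p_2, p_3$ such that, in $G_q$, the $h_i$ are distinct and $w(h_1, h_2, h_3) = g$.
\end{lemma}

\begin{proof} By (b), $C$ is good in $A_i = G_{p_i}$. Let $F_q = R \cup T_1 \cup T_2 \cup T_3$ and let $G_q$ be the group $D$ of Proposition \ref{relation}. It is presented by the relations of the three conditions and one more. Each $G_q^\gamma$ either equals $G_{p_1}^\gamma$, which is good in the good subgroup $A_1$, or equals $D_i(H)$ for some $i$ with $H_i = G_{p_i}^\gamma \geq C$. So the proposition gives (a), (b) and $q \leq p_i$. Requirement (c) follows from the same requirement for the $p_i$ and the equalities $D_i(H) \cap A_i = H_i$.
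\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}] We use the $\Delta$-system lemma in the following form \cite[Chapter II]{Ku}: a sequence of $\lambda^+$ subsets of $\lambda^+$, each of cardinality less than $\lambda$, has a subsequence of length $\lambda^+$ of the form $R \cup T_\xi$ with $R < T_\xi < T_\eta$ for $\xi < \eta$. Up to increasing relabelling of the generators there are at most $\lambda$ conditions, even if one element of the group is marked. Hence among any $\lambda^+$ distinct conditions there are three which are aligned. They are compatible by Lemma \ref{aligned}, with $g = 1$ and $h_i = x_{\min T_i}$. So $\Po$ is $\lambda^+$-c.c., and by Lemma \ref{closed} it preserves cardinals.

Let $G$ be the direct limit of the groups $G_p$ with $p$ in a generic filter. It is locally indicable and contains $K$. Any condition can be extended by a free generator $x_\alpha$ with $\alpha$ arbitrarily large. By genericity and (c), it follows that $|G| = \lambda^+$ and that $G$ has trivial center. For $\xi < \lambda^+$ let $G^\xi$ be the union of the $G_p^\xi$, so that $|G^\xi| \leq \lambda$.

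By Lemma \ref{consequences} it remains to prove (1). Suppose that $p$ forces $\dot{X}$ to be a subset of $\dot{G}$ of cardinality $\lambda^+$, and let $g \in G_p$. It suffices to find $q \leq p$ forcing that $g$ is a value of $w$ on distinct elements of $\dot{X}$. For each $\xi < \lambda^+$ choose $p_\xi \leq p$ and $h_\xi \in G_{p_\xi}$ such that
$$p_\xi \Vdash h_\xi \in \dot{X} \setminus \dot{G}^\xi.$$
In particular $h_\xi \notin G_{p_\xi}^\xi$. Pass to $\lambda^+$ indices for which the sets $F_{p_\xi} = R \cup T_\xi$ form a $\Delta$-system as above, the pairs $(G_{p_\xi}, h_\xi)$ agree up to increasing relabelling, and $R \subseteq \xi$.

We have $F_p \subseteq R$, so $g$ lies in the common subgroup $C = \langle K, \{x_\alpha\}_{\alpha \in R}\rangle$. Also $h_\xi \notin C$, since $R \subseteq \xi$; in particular $T_\xi \neq \emptyset$. Any three of these conditions are aligned over $R$, and Lemma \ref{aligned} gives the desired $q$.
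\end{proof}

\subsection{Theorem \ref{diamond}} We pass from the forcing extension to the ground model by a transfer theorem. Magidor--Malitz logic adds to first-order logic a quantifier $Q^n$ for each $n \geq 1$. The formula $Q^nx_1 \ldots x_n\, \varphi$ says that there is an uncountable set all of whose $n$-tuples satisfy $\varphi$. Magidor and Malitz gave a finitary proof system for this logic and proved the following \cite{MM}.

\begin{theorem}\label{transfer} Assume $\diamondsuit$. A countable set of sentences of Magidor--Malitz logic has a model if and only if it is consistent in this proof system.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{diamond}] A finitely generated group with finite abelianization is a quotient of a finitely presented one with finite abelianization. So local indicability is expressed by the first-order sentences
$$\forall x_1 \ldots x_n\, (r_1 = \cdots = r_m = 1 \ \rightarrow \ x_1 = \cdots = x_n = 1),$$
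one for each finite presentation $\langle x_1, \ldots, x_n \mid r_1, \ldots, r_m\rangle$ with finite abelianization. Let $\Sigma$ consist of these sentences, the group axioms, the atomic diagram of $K$, the statement that the center is trivial, the sentence $Q^1x\,(x = x)$, and
$$\forall g\, \neg Q^3xyz\, \big(x = y \vee y = z \vee x = z \vee w(x, y, z) \neq g\big).$$

By Theorem \ref{forcing} with $\lambda = \aleph_0$, the countable set $\Sigma$ has a model in an extension by a c.c.c.\ forcing of cardinality $\aleph_1$. Such a forcing preserves $\diamondsuit$ (see \cite[Chapter VII]{Ku}), so $\Sigma$ is consistent in the extension. Proofs are finite, and hence $\Sigma$ is consistent in the ground model. By Theorem \ref{transfer} it has a model $G$ there.

This is an uncountable locally indicable group with trivial center which contains $K$, and $w$ takes every value on triples of distinct elements of any uncountable subset. Applying this to a subset of cardinality $\aleph_1$ gives $|G| = \aleph_1$. Thus (1) holds, and Lemma \ref{consequences} gives (2)--(5).
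\end{proof}

\section{Theorems \ref{nobiorder} and \ref{bounded}}\label{TheoremCD}

We need two standard facts about a bi-ordered group \cite{F}. Its convex subgroups form a chain, which is preserved by conjugation. If it has no proper nontrivial convex subgroup then it is Archimedean, and so abelian by H\"older's theorem.

\begin{proof}[Proof of Theorem \ref{nobiorder}] Suppose that $G$ is a bi-ordered J\'onsson group of cardinality $\kappa$. Let $C$ be a proper convex subgroup, let $b \in C$, and let $Z(b)$ be the centralizer of $b$. For each $y \in G$ the subgroups $C$ and $yCy^{-1}$ are comparable, so $yby^{-1} \in C$ or $y^{-1}by \in C$. Therefore $\kappa \leq 2 \cdot |C| \cdot |Z(b)|$. As $|C| < \kappa$, we get $|Z(b)| = \kappa$, and so $b$ is central.

The union $N$ of the proper convex subgroups is thus central and convex. If $N = G$ then $G$ is abelian. Otherwise $|N| < \kappa$, and $G/N$ is an Archimedean group of cardinality $\kappa$. In either case $G$ has a torsion-free abelian quotient of cardinality $\kappa$, and therefore of rank $\kappa$. Omitting one element from a maximal independent set, we generate a proper subgroup of this quotient of cardinality $\kappa$. Its preimage in $G$ gives a contradiction.
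\end{proof}

Since locally free groups are bi-orderable, no locally free group is J\'onsson.

From now on all embeddings preserve order, and $[a, b] = aba^{-1}b^{-1}$. To prove Theorem \ref{bounded} we realize an arbitrary function on a well-ordered subset of a group by one word with three parameters. The double wreath product and its commutator come from B.~H.~Neumann's embedding of countable ordered groups in two-generator ones \cite{Ne}. We take the group itself as the outer factor, and then make its two copies conjugate.

\begin{construction}\label{wreath} Let $L$ and $J$ be bi-ordered groups. The functions $J \rightarrow L$ with well-ordered support form a group under pointwise multiplication. Call a nontrivial function positive if its value at the least point of its support is positive. This is a bi-order, and it is preserved by the action $(j \cdot a)(k) = a(j^{-1}k)$ of $J$. Let $W(L, J)$ be the semidirect product, bi-ordered lexicographically with the $J$-coordinate dominant. We embed $L$ in $W(L, J)$ as the functions supported at the identity of $J$.
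\end{construction}

\begin{lemma}\label{interpolation} Let $J$ be a bi-ordered group, let $Y \subseteq J \setminus \{1\}$ be well-ordered by the group order, and let $f: Y \rightarrow J$ be any function. There is a bi-ordered group $J' \geq J$, generated by $J$ and three elements $a, s, t$, in which $[a, t] = 1$ and
$$f(y) = [\,sy^{-1}s^{-1}\, a\, sys^{-1},\ t\,] \quad \text{for all } y \in Y.$$
\end{lemma}

\begin{proof} For a bi-ordered group $L$ put $\Phi(L) = W(W(L, \Z), J)$, and let $\sigma_L: L \rightarrow \Phi(L)$ be the composite of the two embeddings from Construction \ref{wreath}. An embedding $i: L \rightarrow L'$ induces, coordinatewise, an embedding $\Phi(i): \Phi(L) \rightarrow \Phi(L')$ with $\Phi(i)\sigma_L = \sigma_{L'}i$.

Let $L_0 = J$ and $L_{n+1} = \Phi(L_n)$. Let $i_0: L_0 \rightarrow L_1$ send $y$ to its copy $\bar{y}$ in the outer acting group $J$, and let $i_{n+1} = \Phi(i_n)$. The direct limit $L$ along the maps $i_n$ is bi-ordered. Since $i_{n+1}\sigma_{L_n} = \sigma_{L_{n+1}}i_n$, the maps $\sigma_{L_n}$ induce an embedding $\sigma: L \rightarrow L$. This extends to an order-preserving automorphism of the direct limit $\hat{L}$ of $L \xrightarrow{\sigma} L \xrightarrow{\sigma} \cdots$. So the group $\hat{L} \rtimes \langle s\rangle$, with $s^{-1}ls = \sigma(l)$, is bi-ordered lexicographically. Identify $J$ with the inner copy $\sigma_{L_0}(J) \leq L_1$. Under this identification $\sigma(\bar{y}) = y$, that is, $\bar{y} = sys^{-1}$.

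The remaining computation takes place in $L_1$. Let $t$ be the positive generator of the acting group $\Z$ in $W(J, \Z) \leq L_1$. For $g \in J$ let $\tilde{g}: \Z \rightarrow J$ have value $g$ at $n \geq 0$ and value $1$ at $n < 0$. The function $[\tilde{g}, t]$ has value $\tilde{g}(n)\tilde{g}(n-1)^{-1}$ at $n$, so $[\tilde{g}, t] = g$.

Define $a: J \rightarrow W(J, \Z)$ by $a(y) = \widetilde{f(y)}$ for $y \in Y$ and $a(y) = 1$ otherwise. Its support is well-ordered, so $a \in L_1$. As a function on $J$, the element $t$ is supported at the identity, where $\bar{y}^{-1}a\bar{y}$ has value $a(y)$. Hence $[\bar{y}^{-1}a\bar{y}, t] = [a(y), t]$ for all $y \in J$. This is $f(y)$ when $y \in Y$ and is trivial when $y = 1$. Take $J' = \langle J, a, s, t\rangle$.
\end{proof}

A \emph{length function} on a group is a nonnegative real function $\ell$ with $\ell(g^{-1}) = \ell(g)$ and $\ell(gh) \leq \ell(g) + \ell(h)$. We also use de Cornulier's criterion \cite[Proposition 2.7]{dC}.

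\begin{proposition}\label{criterion} A group $\Gamma$ is strongly bounded if and only if, whenever $\Gamma$ is an increasing union of subsets $X_n$ with $\{1\} \cup X_n^{-1} \cup X_nX_n \subseteq X_{n+1}$ for all $n \in \omega$, some $X_n$ equals $\Gamma$.
\end{proposition}

\begin{lemma}\label{step} Let $\Gamma$ be a strongly bounded group of infinite cardinality $\kappa$, and let $J$ be bi-ordered with $|J| \leq \kappa$. There is a bi-ordered group $J^+ \geq J$ of cardinality $\kappa$ such that
\begin{enumerate}[(i)]
\item every length function on $J^+$ is bounded on $J$; and
\item the normal closure in $J^+$ of any nontrivial element of $J$ contains $J$.
\end{enumerate}
\end{lemma}

\begin{proof} Well-order the set $\Gamma$. Order the free abelian group $P$ with basis $\{y_\gamma\}_{\gamma \in \Gamma}$ by the sign of the exponent at the greatest index which occurs, and order $J \times P$ lexicographically. The elements $y_\gamma$ and $y_\gamma y_\eta^2$, for $\gamma, \eta \in \Gamma$, are pairwise distinct and nontrivial. They form a well-ordered set $Y$, because any infinite sequence of them has a subsequence of one of the two shapes along which each index is nondecreasing.

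Choose $f: Y \rightarrow J \times P$ which maps $\{y_\gamma\}_{\gamma \in \Gamma}$ onto $J$ and satisfies
$$f(y_\gamma y_\eta^2) = y_{\gamma\eta^{-1}}.$$
Let $J' \geq J \times P$ be given by Lemma \ref{interpolation}, so that $|J'| = \kappa$.

If $\ell$ is a length function on $J'$, there is a constant $M \geq 0$ with $\ell(f(y)) \leq 4\ell(y) + M$ for all $y \in Y$. Thus $m(\gamma) = \ell(y_\gamma) + M$ satisfies
$$m(\gamma\eta^{-1}) \leq 12\max(m(\gamma), m(\eta)).$$
Let $Z_n = \{\gamma \in \Gamma \mid m(\gamma) \leq 12^n\}$ and fix $k$ with $1 \in Z_k$. For $n \geq k$ we have $Z_nZ_n^{-1} \subseteq Z_{n+1}$, whence $Z_n^{-1} \subseteq Z_{n+1}$ and $Z_nZ_n \subseteq Z_{n+2}$. By Proposition \ref{criterion}, applied to $X_n = Z_{k + 2n}$, the function $m$ is bounded. So $\ell$ is bounded on the elements $y_\gamma$, and therefore on their images under $f$. This gives (i) for $J'$ and for any group containing it.

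For (ii), let $b, g \in J$ with $b \neq 1$, and apply Lemma \ref{interpolation} with $Y = \{b\}$ and $f(b) = g$. In the resulting group $g$ is congruent to $[a, t] = 1$ modulo the normal closure of $b$. Starting from $J'$, do this for each such pair in turn, taking unions at limit stages. There are at most $\kappa$ pairs, so the final group $J^+$ has cardinality $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}] A countably infinite group fails the criterion of Proposition \ref{criterion}, since the sets $X_n$ can be taken finite. So $\kappa \geq \aleph_1$. Let $G_0$ be the given bi-ordered group. For $\alpha < \aleph_1$ let $G_{\alpha + 1} = G_\alpha^+$ as in Lemma \ref{step}, and take unions at limits. Then $G = \bigcup_{\alpha < \aleph_1} G_\alpha$ is bi-ordered of cardinality $\kappa$, and it is simple by (ii).

If $G$ had an unbounded orbit $Go$ in a metric space, the length function $g \mapsto d(go, o)$ would be unbounded on a countable subset of $G$. That subset lies in some $G_\alpha$, contrary to (i).
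\end{proof}

\section{Concluding Remarks}\label{remarks}

We have not been able to remove the set theoretic hypothesis from Theorem \ref{diamond}.

\begin{question} Does $\ZFC$ prove that there is a locally indicable, or at least a left-orderable, J\'onsson group?
\end{question}

The difficulty lies in Lemma \ref{double}, which folds two isomorphic extensions of $C$ onto each other. Genericity finds the required copies $h_1, h_2, h_3$ in every large subset. The $\ZFC$ constructions of \cite{Sh, PR} instead impose relations between elements of extensions which need not be isomorphic.

The inverses in $w$ cannot be avoided, since the positive cone of a left-order is a proper subsemigroup of full cardinality. We do not know the least possible length of such a word.

Finally, the infinite locally indicable groups built by Corson \cite{C} are simple because all of their nontrivial elements are conjugate. The HNN extensions which achieve this need not preserve good subgroups.

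\begin{question} Can the group in Theorem \ref{diamond} be chosen to have exactly two conjugacy classes?
\end{question}

\end{document}
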